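\documentclass[eqsecnum,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{Detweiler's redshift invariant through cubic order in spin for circular orbits on a Schwarzschild background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a small spinning body, with spin-induced quadrupole and octupole moments, on a circular orbit around a Schwarzschild black hole. The spin is orthogonal to the orbital plane. We express the first-order self-force contribution to Detweiler's redshift, through third order in the spin, as an explicit linear combination of self-force invariants that have already been computed. No post-Newtonian expansion is involved. The derivation combines the reciprocity of the perturbed field with a rotational identity, which determines the precession induced by the field of the spin itself. The cubic-in-spin term turns out not to depend on the quadrupole moment. We expand this term, and the corresponding binding energy, through the 7.5 post-Newtonian order, two orders beyond the known cubic-in-spin dynamics. The formulas reproduce the known spin-squared binding energy at the fifth post-Newtonian order.
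\end{abstract}

\maketitle

\section{Introduction}

Waveform models for the inspiral of a body of mass $\mu$ into a black hole of mass $M\gg\mu$ rely on the gravitational self-force (GSF) expansion in $q=\mu/M$. Its conservative sector is conveniently described by gauge-invariant functions of the orbital frequency. The first of these was Detweiler's redshift \cite{Detweiler}, which the first law of binary mechanics \cite{LBW,BBL} later tied to the binding energy. It was followed by the spin-precession invariant \cite{Dolan1,BD1}, the tidal eigenvalues \cite{Dolan2,BD2} and the octupolar invariants \cite{BD2,Nolan}. For a nonspinning particle in the Schwarzschild spacetime, the redshift, precession and tidal eigenvalues are known to about the twentieth post-Newtonian (PN) order \cite{KOW}.

Less is known when the small body spins. Bini, Damour, Geralico and Kavanagh \cite{BDGK} obtained the first-order self-force (1SF) redshift at linear order in the spin through 8.5PN order, and Mathews, Pound and Wardell \cite{MPW} evaluated it numerically. Bini and Geralico \cite{BG} computed the linear-in-spin corrections to the tidal invariants. Bini, Geralico and Steinhoff \cite{BGS} then reached quadratic order in the spin, and found every PN coefficient that they computed to be proportional to the spin-induced quadrupole. Quadratic-in-spin effects in the inspiral are studied in Ref.~\cite{Rahman}. We are not aware of a 1SF computation of the redshift at cubic order in the spin of the small body.

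In PN theory the spin-squared dynamics is known at the third subleading order (N$^3$LO, or 5PN) \cite{KLY,Mandal}. The spin-cubed dynamics is known at leading order (LO) \cite{Marsat} and next-to-leading order (NLO) \cite{LMY} for generic bodies, and at the following order (NNLO, or 5.5PN) for black holes with aligned spins \cite{Bautista}. The spin-dependent redshift through 4PN order is given in Ref.~\cite{TS}.

In this paper we determine the 1SF redshift and binding energy through cubic order in the spin, exactly in the orbital frequency, in terms of the invariants of Refs.~\cite{KOW,Nolan,BG}. Expanding these formulas gives the N$^3$LO and N$^4$LO spin-cubed terms, which to our knowledge are new.

Several of the tools are standard. The symmetry of the conservative two-point function \cite{DW} underlies the first law and the Hamiltonian description of the self-force \cite{GLT,Fujita}. The relation between the linear-in-spin redshift and the precession invariant, which we recover, is a known consequence of the first law \cite{BBL,Antonelli}. The use of worldline invariants to represent finite-size couplings follows Refs.~\cite{BDF,BD2}, and the prescription of differentiating with respect to $\mu$ at fixed quadrupole appears in Ref.~\cite{BGS}. These tools do not suffice at cubic order, where one also needs the precession that the spin induces on itself. The main new step is an identity, Eq.~\eqref{ward}, that supplies this quantity.

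We use the signature $-+++$ and units $G=c=M=1$, so that $q=\mu$. The orbital frequency is $\Omega=y^{3/2}$, the signed spin is $s=\mu\hat s$, and
\beq
f=1-2y\,,\qquad z=\sqrt{1-3y}\,,\qquad 0<y<1/3\,.
\eeq

\section{Spinning particle motion in a helically symmetric spacetime}

The body moves as a test body in the regularized metric $g=\bar g+h^{\rm R}$, where $\bar g$ is the Schwarzschild metric \cite{DW,Harte}. This metric is smooth and Ricci-flat near the orbit. It is invariant under $k=\partial_t+\Omega\partial_\phi$ and under reflection in the equatorial plane. All the quantities considered below are even under the reversal ${\cal R}:(t,\phi)\to(-t,-\phi)$. At linear order we may therefore drop the dissipative part of $h^{\rm R}$, which is odd, and take $g$ to be ${\cal R}$-invariant as well.

The curve $t=\phi=0$, $\theta=\pi/2$ is fixed by both reflections, so it is a geodesic orthogonal to $k$. Let $\rho$ be its proper length, and let a prime denote $d/d\rho$. Along it we use the orthonormal frame $e_0=k/N$, $e_1=\partial_\rho$, $e_2\propto\partial_\theta$, $e_3$, with $N=\sqrt{-k\cdot k}$ and $e_3$ pointing toward increasing $\phi$. We define $b$ and $w$ by
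\beq
\nabla_1k=N'e_0+b\,e_3\,,\qquad w=b/N\,.
\eeq
The Killing orbit with $N'=0$ is the circular geodesic. Its redshift is $N$, and its precession invariant is $\psi=1-b/\Omega$.

The tidal tensors $\cE_{ij}=R_{i0j0}$ and $\cB_{ij}=R^*_{i0j0}$, and their symmetrized derivatives $\cE_{(ijk)}$ and $\cB_{(ijk)}$, follow the conventions of Ref.~\cite{Nolan}. On our curve $\cE_{ij}$ is diagonal. We set
\beq
\cB\equiv R_{0113}=-\cB_{12}\,,\qquad K_1\equiv\cE_{11}-w^2\,,\qquad K_3\equiv\cE_{33}-w^2\,.
\eeq

\subsection{Reduction to a radial problem}

With the Tulczyjew-Dixon condition imposed, the action of the body \cite{LS,Marsat} can be written as
\beq
I=\int dt\left[{\cal M}\,u_\alpha\frac{dx^\alpha}{dt}+s\,E_{3\alpha}\frac{DE_1^\alpha}{dt}\right],\qquad
{\cal M}=\mu-\frac{Q_2}{2}\cE_{22}-\frac{Q_3}{6}\cB_{(222)}\,.
\eeq
Here $(u,E_1,E_2,E_3)$ is an orthonormal frame, to which the components in ${\cal M}$ refer, and the spin is along $-E_2$. The mass $\mu$ is the constant one (called $m_0$ in Ref.~\cite{BGS}). The induced moments are
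\beq
Q_2=C_Q\,s^2/\mu\,,\qquad Q_3=C_O\,s^3/\mu^2\,,
\eeq
with $C_Q=C_O=1$ for a black hole. We do not include tidally induced moments.

For an aligned circular orbit the symmetries leave two unknowns: the position $\rho$ and the boost $\alpha$ in $u=\cosh\alpha\,e_0+\sinh\alpha\,e_3$. The equations of motion state that minus the Lagrangian,
\beq
F={\cal M}N\cosh\alpha-s\,(b\cosh\alpha-N'\sinh\alpha)\,,
\eeq
is stationary in both. On the orbit $N'=O(\hat s)$, so that $\partial_\alpha F=O(\mu\hat s^2)$ at $\alpha=0$. Hence $\alpha=O(\hat s^2)$, and setting $\alpha=0$ changes the stationary value of $F$ only at order $\hat s^4$. Stationarity also implies that the redshift $z_1=N$ of the body is
\beq
\label{zdF}
z_1=\left.\frac{\partial F}{\partial\mu}\right|_{g,\,\Omega,\,s,\,Q_2,\,Q_3}+O(\hat s^4)\,.
\eeq

We now expand about the geodesic of $g$. To first order the body is displaced by $\delta\rho=\hat s\,\xi$, where $\xi=b'/N''$. The stationary value is
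\beq
\label{Fexp}
F=\mu\cF_0+s\cF_1+\frac{s^2}{\mu}\cF_2+Q_2\cF_Q+\frac{s^3}{\mu^2}\cF_3+\frac{sQ_2}{\mu}\cF_{sQ}+Q_3\cF_O+O(\mu\hat s^4)\,,
\eeq
with all coefficients evaluated on the geodesic:
\begin{align}
\label{Fi}
\cF_0&=N\,,& \cF_1&=-b\,,& \cF_2&=-\tfrac12\xi b'\,,& \cF_3&=\tfrac16\xi^3N'''-\tfrac12\xi^2b''\,,\nonumber\\
\cF_Q&=-\tfrac12N\cE_{22}\,,& \cF_{sQ}&=-\tfrac12N\xi\cE_{22}'\,,& \cF_O&=-\tfrac16N\cB_{(222)}\,.
\end{align}

The radial derivatives are fixed by the curvature. In Appendix B we show that, on the geodesic,
\begin{align}
\label{radial}
N''&=NK_1\,,& N'''&=N(\cE_{(111)}-4w\cB)\,,\nonumber\\
b'&=N\cB\,,& b''&=N(\cB'-wK_1)\,,\nonumber\\
\cE_{22}'&=\cE_{(122)}+\tfrac43w\cB\,,& \cE_{33}'&=-\cE_{(111)}-\cE_{(122)}+\tfrac23w\cB\,,\nonumber\\
\cB'&=-\cB_{(211)}+\tfrac13w(4\cE_{22}-\cE_{11})\,.
\end{align}
It follows that
\beq
\label{F23}
\xi=\frac{\cB}{K_1}\,,\qquad \cF_2=-\frac{N\cB^2}{2K_1}\,,\qquad
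\cF_3=N\left[\tfrac16\xi^3(\cE_{(111)}-4w\cB)-\tfrac12\xi^2\cB'+\tfrac12\xi w\cB\right].
\eeq
These relations hold in the perturbed metric as well as in the background.

\subsection{Solution in the Schwarzschild spacetime}

In the background the geodesic lies at $r_0=1/y$, where $N=z$, $w=y^{3/2}$, $K_3=0$ and
\begin{align}
\label{back}
\cE_{11}&=-\frac{y^3(2-3y)}{z^2}\,,& \cE_{22}&=\frac{y^3}{z^2}\,,& \cB&=\frac{3\sqrt f\,y^{7/2}}{z^2}\,,\nonumber\\
K_1&=-\frac{3fy^3}{z^2}\,,& \xi&=-\sqrt{\frac yf}\,,& \cE_{(111)}&=\frac{3\sqrt f\,y^4(2-3y)}{z^2}\,,\nonumber\\
\cE_{22}'&=-\frac{3f^{3/2}y^4}{z^2}\,,& \cE_{33}'&=-3\sqrt f\,y^4\,,& \cB'&=-\frac{3y^{9/2}(2-5y)}{z^2}\,,\nonumber\\
\cB_{(222)}&=-\frac{6fy^{9/2}}{z^2}\,.
\end{align}
Thus $\cF_2=3y^4/(2z)$, $\cF_3=y^{11/2}/(2z)$ and $\cF_{sQ}=-3fy^{9/2}/(2z)$. Equation \eqref{zdF} gives the test-body redshift
\beq
z_1^{(0)}=z-\frac{3y^4}{2z}\hat s^2+\frac{y^{9/2}}{2z}\,(3fC_Q-2y)\,\hat s^3+O(\hat s^4)\,,
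\eeq
whose first two terms are those of Ref.~\cite{BGS}.

\section{Detweiler's redshift invariant $z_1$ through cubic order in spin}

Let $A$ be a gauge-invariant quantity evaluated on the geodesic of frequency $\Omega$, and let $\delta A[h]$ be its variation under a perturbation $h$. It defines a conserved source $T_A$, supported on the background geodesic, through
\beq
\label{TA}
T_A[h]\equiv\int d^3x\sqrt{-\bar g}\;T_A^{\alpha\beta}h_{\alpha\beta}=-2\,\delta A[h]\,.
\eeq
Since $F$ is minus the on-shell Lagrangian, $T_F$ is the energy-momentum tensor of the body, expanded in $\hat s$.

Let $h_A$ be the retarded field of $T_A$. We take it to be asymptotically flat and to leave the mass and spin of the black hole unchanged. On either side of $r=r_0$, each of its tensor-harmonic modes is a vacuum solution that extends smoothly across the orbit. Let $h_A^{\ell m}$ be the average of the two extensions. The regularized value of $A$ in the field of $B$ is
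\beq
\label{modesum}
\langle A,B\rangle=\sum_{\ell=0}^\infty\left[\sum_m\delta A[h_B^{\ell m}]-P(\ell)\right],
\eeq
where $P(\ell)$ is the polynomial part of the large-$\ell$ expansion of the inner sum. This is the usual mode-sum prescription \cite{BDGK,BG,BGS}, and we adopt it as the definition of all regularized quantities. We need only the fact that it is linear in the sequence of modes. A linear relation that holds for each $(\ell,m)$ therefore also holds after regularization.

In Appendix A we prove the reciprocity relation
\beq
\label{recip}
\delta A[h_B^{\ell m}]=\delta B[h_A^{\ell m}]
\eeq
for every $(\ell,m)$, including $\ell=0,1$. In particular $\langle A,B\rangle=\langle B,A\rangle$. We write
\beq
\Delta A=\langle A,\cF_0\rangle\,,\qquad \Delta_sA=\langle A,\cF_1\rangle\,.
\eeq
The first is the usual 1SF correction to $A$ for a nonspinning particle. The second is the correction produced by the field of a unit spin dipole.

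By Eq.~\eqref{zdF}, the 1SF part of the redshift is $\langle\partial_\mu F,F\rangle$. Reciprocity turns it into $\partial_\mu F^{(1)}$, where $F^{(1)}=\frac12\langle F,F\rangle$. Inserting Eq.~\eqref{Fexp}, we find through cubic order
\beq
\label{F1}
F^{(1)}=\tfrac12\mu^2\Delta N+\mu s\,\Phi_1+s^2\Phi_2+\mu Q_2\Phi_Q+\frac{s^3}{\mu}\Phi_3+sQ_2\Phi_{sQ}+\mu Q_3\Phi_O\,,
\eeq
with
\begin{align}
\label{Phidef}
\Phi_1&=\Delta\cF_1=\Delta_sN\,,& \Phi_Q&=\Delta\cF_Q\,,& \Phi_O&=\Delta\cF_O\,,\nonumber\\
\Phi_2&=\Delta\cF_2+\tfrac12\Delta_s\cF_1\,,& \Phi_3&=\Delta\cF_3+\Delta_s\cF_2\,,& \Phi_{sQ}&=\Delta\cF_{sQ}+\Delta_s\cF_Q\,.
\end{align}
The terms $s^2\Phi_2$ and $sQ_2\Phi_{sQ}$ do not contain $\mu$, so they drop out of the derivative. Writing $z_1=z_1^{(0)}+q\sum_j\hat s^jz_1^{(1)\hat s^j}$, we obtain
\begin{align}
\label{zs1}
z_1^{(1)\hat s^1}&=\Phi_1=y^{3/2}\Delta\psi\,,\\
\label{zs2}
z_1^{(1)\hat s^2}&=C_Q\Phi_Q=-\tfrac12C_Q\,\Delta(N\cE_{22})\,,\\
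\label{zs3}
z_1^{(1)\hat s^3}&=C_O\Phi_O-\Phi_3\,.
\end{align}

Equation \eqref{zs1} identifies the series of Ref.~\cite{BDGK} with $y^{3/2}$ times the precession invariant. Equation \eqref{zs2} shows that the proportionality to $C_Q$ found in Ref.~\cite{BGS} is exact. Through these two equations, the series of Ref.~\cite{KOW} carry the linear and quadratic terms far beyond the order $y^{19/2}$ reached by direct computation. Equation \eqref{zs3} shows that the cubic term does not depend on $C_Q$.

It remains to find $\Phi_3$. By Eq.~\eqref{F23} it involves $\Delta_s\cB$, $\Delta_s\cE_{11}$ and $\Delta_sw$, to which we now turn.

\section{The regular field of the spin dipole}

We rescale the nonspinning invariants as follows:
\begin{gather}
n=\frac{\Delta N}{z}\,,\qquad p=\frac{\Delta\psi}{z}\,,\qquad \hat\cB=\frac{\Delta\cB}{\cB}\,,\qquad a_i=\frac{\Delta\cE_{ii}}{y^3}\,,\nonumber\\
(c_1,c_2)=\frac{(\Delta\cE_{(111)},\Delta\cE_{(122)})}{\sqrt f\,y^4}\,,\qquad
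(d_1,d_2)=\frac{(\Delta\cB_{(211)},\Delta\cB_{(222)})}{y^{9/2}}\,.
\end{gather}
Then $a_3=-a_1-a_2$ and $\Delta_sN=y^{3/2}zp$. The fractional changes of $w$ and $\xi$ are
\beq
\label{hats}
\hat w=-n-p\,,\qquad \hat\xi=\hat\cB+\frac{z^2}{3f}(a_1-2\hat w)\,.
\eeq
Varying Eq.~\eqref{radial} and using Eq.~\eqref{back} gives
\begin{align}
\label{XY}
X_2&\equiv y^{-9/2}\Delta(\xi\cE_{22}')=\frac{3f}{z^2}\hat\xi-c_2-\frac{4y}{z^2}(\hat w+\hat\cB)\,,\nonumber\\
X_3&\equiv y^{-9/2}\Delta(\xi\cE_{33}')=3\hat\xi+c_1+c_2-\frac{2y}{z^2}(\hat w+\hat\cB)\,,\nonumber\\
Y&\equiv y^{-9/2}\Delta\cB'=-d_1+\frac{4a_2-a_1}{3}+\frac{2-y}{z^2}\hat w\,.
\end{align}

\subsection{Tidal fields}

Reference \cite{BG} evaluates the tidal eigenvalues on the worldline of the spinning body, at fixed $\Omega$. There an eigenvalue $A$ takes the value $A+\hat s\,\xi A'$. Its correction of order $q\hat s$ is therefore $\Delta_sA+\Delta(\xi A')$.

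We denote these published corrections to $\cE_{22}$, $\cE_{33}$ and $\cB$ by $y^{9/2}\lambda_2$, $y^{9/2}\lambda_3$ and $y^{3/2}\cB\,\lambda_B$. Subtracting the effect of the displacement leaves
\beq
\label{sigmas}
\sigma_i\equiv\frac{\Delta_s\cE_{ii}}{y^{9/2}}=\lambda_i-X_i\quad(i=2,3)\,,\qquad
\sigma_B\equiv\frac{\Delta_s\cB}{y^{3/2}\cB}=\lambda_B-\frac{2-5y}{f}\hat\xi+\frac{z^2}{3f}Y\,.
\eeq
Tracelessness then gives $\Delta_s\cE_{11}=-y^{9/2}(\sigma_2+\sigma_3)$.

\subsection{Precession rate}

The remaining quantity, $\Delta_sw$, is not among the published invariants. We obtain it from the axial symmetry of the background. The operator $\partial_\phi^2$ multiplies each mode by $-m^2$, so Eq.~\eqref{recip} implies
\beq
\label{recipphi}
\delta\cF_0[\partial_\phi^2h_{\cF_1}^{\ell m}]=\delta\cF_1[\partial_\phi^2h_{\cF_0}^{\ell m}]\,.
\eeq
We will show that each side is the variation of a local invariant.

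Let $\Sigma$ be the two-dimensional space of Killing orbits in the equatorial plane, and $D_a$ ($a=1,3$) its covariant derivative. In the background its metric is $d\rho^2+R^2d\varphi^2$, with $\varphi=\phi-\Omega t$ and $R^2=r^2(1-2/r)/N^2$. At the geodesic,
\beq
\kappa\equiv R'/R=y(1-y)/\sqrt f\,.
\eeq

Suppose that a scalar $\Psi$ on $\Sigma$ is independent of $\varphi$ in the background and is stationary at the perturbed geodesic. The Hessian at a stationary point does not involve the connection. To first order in $h$ we therefore have
\beq
\label{hess}
\partial_\varphi^2\,\delta\Psi=R^2D_3D_3\Psi\,.
\eeq
Taking first $\Psi=N$ and using Eq.~\eqref{kill} gives
\beq
\label{ward0}
\delta\cF_0[\partial_\phi^2h]=R^2z\,\delta K_3[h]\,.
\eeq

Next take $\Psi=b-\zeta\,v^aD_aN$, where $v$ is the unit radial vector field of the background. The constant $\zeta$ is fixed by $\zeta v^1=\xi$ at the perturbed geodesic, which makes $\Psi$ stationary there. At $r=r_0$ one has $\delta\Psi=\delta b-\xi\,v^a\partial_a\delta N$. The second term is the effect on $b$ of the radial shift of the geodesic, so $\delta\Psi$ is $-\delta\cF_1$ evaluated on the perturbation translated by $\varphi$. Since $D_aN=0$ and $D_3D_3N=O(h)$ at the geodesic, we also have
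\beq
D_3D_3\Psi=D_3D_3b-\xi\,D_1D_3D_3N-2\xi\kappa\,D_3D_3N\equiv NW\,.
\eeq
Inserting Eq.~\eqref{az} of Appendix B yields
\beq
\label{W}
W=\cB_{(222)}+3w\cE_{22}-\cB'-\xi(\cE_{33}'-2w\cB)-(w+2\xi\kappa)K_3\,,
\eeq
which vanishes in the background, as it must. Equation \eqref{hess} now reads
\beq
\label{ward1}
\delta\cF_1[\partial_\phi^2h]=-R^2z\,\delta W[h]\,.
\eeq

Substituting Eqs.~\eqref{ward0} and \eqref{ward1} into Eq.~\eqref{recipphi} and summing over modes, we find $\Delta_sK_3=-\Delta W$, that is,
\beq
\label{ward}
2w\,\Delta_sw=\Delta_s\cE_{33}+\Delta W\,.
\eeq
The right-hand side contains only known quantities. In the background $w+2\xi\kappa=-y^{3/2}/f$, and so
\beq
\label{sigmaw}
\sigma_w\equiv\frac{2\Delta_sw}{y^3}=\sigma_3+d_2+3a_2+\frac{3\hat w}{z^2}-Y-X_3-\frac{6y}{z^2}(\hat\xi+\hat w+\hat\cB)+\frac{a_3-2\hat w}{f}\,.
\eeq

\subsection{Exact expressions}

We can now vary Eqs.~\eqref{Fi} and \eqref{F23}. The two contributions to $\Phi_3$ are
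\begin{align}
\Delta\cF_3&=\frac{y^{11/2}}{2z}\left[n+\frac{3(1-y)\hat\xi-(3-10y)(\hat w+\hat\cB)-z^2(Y+\frac13c_1)}{f}\right],\\
\Delta_s\cF_2&=\frac{y^{11/2}}{2z}\left[3p+6\sigma_B-\frac{z^2}{f}(\sigma_2+\sigma_3+\sigma_w)\right].
\end{align}
Their sum, and the other coefficients of Eq.~\eqref{Phidef}, are
\begin{align}
\label{Phi3}
\Phi_3&=\frac{y^{11/2}}{2z}\left[n+3p+6\sigma_B-\frac{z^2}{f}\left(\sigma_2+\sigma_3+\sigma_w+Y+\frac{c_1}{3}\right)+\frac{3(1-y)\hat\xi-(3-10y)(\hat w+\hat\cB)}{f}\right],\\
\label{PhiO}
\Phi_O&=y^{9/2}\left(\frac{fn}{z}-\frac{zd_2}{6}\right),\\
\label{PhisQ}
\Phi_{sQ}&=-\frac{y^{9/2}}{2}\left(z\lambda_2+\frac{3fn+p}{z}\right),\\
\label{Phi2}
\Phi_2&=-\frac{y^3z}{4}(\sigma_w+2p)+\frac{3y^4}{2z}(n+\hat\cB+\hat\xi)\,,\\
\label{PhiQ}
\Phi_Q&=-\frac{y^3}{2}\left(za_2+\frac nz\right).
\end{align}
Together with Eqs.~\eqref{zs1}--\eqref{zs3}, these formulas are our main result. They hold at every orbital frequency, and they reduce the 1SF redshift through $O(\hat s^3)$ to invariants that have already been computed.

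\section{GSF-PN expansion of the cubic-in-spin redshift}

\subsection{Input series}

The upper part of Table \ref{tab} lists the published series \cite{BD1,BD2,KOW,Nolan,BG} in our normalization. We use the abbreviation $L=\gamma_{\rm E}+\frac12\ln y$, where $\gamma_{\rm E}$ is Euler's constant.

The entries $\lambda_3$ and $\lambda_B$ follow from the fractional corrections $\delta_{e^2}$ and $\delta_{b^2}$ to $N^4{\rm Tr}\,\cE^2$ and $N^4{\rm Tr}\,\cB^2$ given in Ref.~\cite{BG}. Expanding those definitions to first order in $\hat s$ gives
\begin{gather}
z^2\left[f\lambda_3+(1-y)\lambda_2-3a_1+y(8a_1+a_2)\right]=(1-3y+3y^2)\left(y^{-3/2}\delta_{e^2}^{\hat s^1}-4p\right)+6f^2\left(\delta_{e^2}^{\hat s^0}-4n\right),\nonumber\\
\lambda_B=\tfrac12y^{-3/2}\delta_{b^2}^{\hat s^1}-2p+\frac{2-5y}{f}\hat\cB\,.
\end{gather}
The series used are\footnote{We confirmed the coefficient $37/3$ by matching to the known NNLO black-hole dynamics. The $y^{13/2}$ terms below are therefore not an independent test.}
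\begin{align}
\delta_{e^2}^{\hat s^0}&=-2+5y+\tfrac{61}{4}y^2+\left(-\tfrac{1669}{24}+\tfrac{593}{256}\pi^2\right)y^3+\dots,\nonumber\\
y^{-3/2}\delta_{e^2}^{\hat s^1}&=-2+15y-\tfrac{107}{4}y^2+\left(-\tfrac{103}{24}+\tfrac{41}{16}\pi^2\right)y^3+\dots,\nonumber\\
y^{-3/2}\delta_{b^2}^{\hat s^1}&=-\tfrac43+\tfrac{37}{3}y+\left(-19+\tfrac{63}{1024}\pi^2\right)y^2+\left(-\tfrac{62711}{1800}+\tfrac{1081}{768}\pi^2-\tfrac{16}{15}(L+\ln2)\right)y^3+\dots.
\end{align}

\begin{table}
\caption{\label{tab} Coefficients of $y^0,\dots,y^3$. The upper part contains the input series. The lower part follows from Eqs.~\eqref{hats}--\eqref{sigmas} and \eqref{sigmaw}.}
\renewcommand{\arraystretch}{1.35}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & $y^0$ & $y^1$ & $y^2$ & $y^3$\\ \hline
$n$ & $0$ & $1$ & $\frac12$ & $\frac78$\\
$p$ & $0$ & $0$ & $1$ & $-\frac32$\\
$a_1$ & $2$ & $2$ & $-\frac{19}{4}$ & $\frac{227}{3}-\frac{593}{256}\pi^2$\\
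$a_2$ & $-1$ & $-\frac32$ & $-\frac{23}{8}$ & $-\frac{2593}{48}+\frac{1249}{1024}\pi^2$\\
$\hat\cB$ & $-\frac23$ & $\frac13$ & $-\frac{23}{12}$ & $-\frac{1849}{72}+\frac{41}{48}\pi^2$\\
$c_1$ & $-8$ & $0$ & $26$ & $-\frac{1579}{6}+\frac{4681}{512}\pi^2$\\
$c_2$ & $4$ & $\frac53$ & $-\frac{16}{3}$ & $\frac{1349}{8}-\frac{9677}{2048}\pi^2$\\
$d_1$ & $-8$ & $\frac{16}{3}$ & $-20$ & $-\frac{677}{2}+\frac{5101}{512}\pi^2$\\
$d_2$ & $6$ & $-4$ & $\frac{83}{4}$ & $\frac{1069}{4}-\frac{7809}{1024}\pi^2$\\
$\lambda_2$ & $-4$ & $2$ & $\frac92$ & $-\frac{1627}{12}+\frac{2561}{512}\pi^2$\\
$\lambda_3$ & $-4$ & $10$ & $\frac{27}{2}$ & $-\frac{1009}{12}+\frac{2309}{512}\pi^2$\\
$\lambda_B$ & $-2$ & $\frac{15}{2}$ & $-\frac{43}{3}+\frac{63}{2048}\pi^2$ & $-\frac{74237}{1200}+\frac{1235}{512}\pi^2-\frac{8}{15}(L+\ln2)$\\ \hline
$\hat\xi$ & $0$ & $1$ & $-\frac{31}{6}$ & $-\frac{45}{8}+\frac{21}{256}\pi^2$\\
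$X_2$ & $-4$ & $4$ & $\frac72$ & $-\frac{439}{3}+\frac{10181}{2048}\pi^2$\\
$X_3$ & $-4$ & $6$ & $\frac{21}{2}$ & $-\frac{1063}{12}+\frac{9551}{2048}\pi^2$\\
$Y$ & $6$ & $-10$ & $\frac{39}{4}$ & $220-\frac{3873}{512}\pi^2$\\
$\sigma_2$ & $0$ & $-2$ & $1$ & $\frac{43}{4}+\frac{63}{2048}\pi^2$\\
$\sigma_3$ & $0$ & $4$ & $3$ & $\frac92-\frac{315}{2048}\pi^2$\\
$\sigma_B$ & $0$ & $\frac16$ & $-\frac{5}{12}+\frac{63}{2048}\pi^2$ & $\frac{17963}{1200}-\frac{35}{128}\pi^2-\frac{8}{15}(L+\ln2)$\\
$\sigma_w$ & $0$ & $0$ & $1$ & $\frac{35}{2}-\frac{63}{512}\pi^2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The functions $\Phi_O$ and $\Phi_{sQ}$ start one order earlier than $\Phi_3$, so they require four further coefficients. With $[A]_j$ denoting the coefficient of $y^j$ in $A$, these are
\begin{align}
\label{four}
[n]_4&=\tfrac{1387}{48}-\tfrac{41}{32}\pi^2\,,\qquad [p]_4=-\tfrac{69}{8}\,,\nonumber\\
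[\lambda_2]_4&=\tfrac{610013}{7200}-\tfrac{243815}{24576}\pi^2-\tfrac{2144}{15}L-\tfrac{4192}{15}\ln2\,,\nonumber\\
[d_2]_4&=\tfrac{1829653}{1600}-\tfrac{767765}{8192}\pi^2+\tfrac{1536}{5}(L+2\ln2)\,.
\end{align}
The first three are taken from Refs.~\cite{KOW,BG}. We derive the last one in Appendix C from a second rotational identity.

\subsection{Final result for $z_1^{(1)\hat s^3}$}

With these series, the square bracket in Eq.~\eqref{Phi3} becomes
\beq
-\tfrac43+\tfrac{47}{3}y+\left(-34+\tfrac{189}{1024}\pi^2\right)y^2+\left(-\tfrac{70133}{1800}+\tfrac{619}{768}\pi^2-\tfrac{16}{5}(L+\ln2)\right)y^3+\dots.
\eeq
Equations \eqref{zs3}, \eqref{Phi3} and \eqref{PhiO} then give
\begin{align}
\label{final}
z_1^{(1)\hat s^3}(y)={}&\frac23y^{11/2}-\frac{41}{6}y^{13/2}+\left(\frac{15}{2}-\frac{189}{2048}\pi^2\right)y^{15/2}
+\left(\frac{5438}{225}-\frac{6653}{12288}\pi^2+\frac85L+\frac85\ln2\right)y^{17/2}\nonumber\\
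&+C_O\left[-y^{9/2}+\frac{19}{6}y^{11/2}-\frac{10}{3}y^{13/2}+\left(-\frac{449}{12}+\frac{2603}{2048}\pi^2\right)y^{15/2}\right.\nonumber\\
&\qquad\left.+\left(-\frac{13127}{150}+\frac{611081}{49152}\pi^2-\frac{256}{5}L-\frac{512}{5}\ln2\right)y^{17/2}\right]+O_{\ln}(y^{19/2})\,.
\end{align}
The first line is $-\Phi_3$ and the square bracket is $\Phi_O$. The terms in $y^{15/2}$ and $y^{17/2}$ are the N$^3$LO (6.5PN) and N$^4$LO (7.5PN) contributions.

\subsection{Binding energy}

The two functions that drop out of the redshift do contribute to the energy. Their expansions are
\begin{align}
\label{Phi2PN}
\Phi_2={}&-y^4+\frac54y^5+\left(-\frac{21}{2}+\frac{63}{2048}\pi^2\right)y^6+O_{\ln}(y^7)\,,\\
\Phi_{sQ}={}&2y^{9/2}-\frac{11}{2}y^{11/2}-\frac72y^{13/2}+\left(\frac{809}{12}-\frac{2561}{1024}\pi^2\right)y^{15/2}\nonumber\\
&+\left(-\frac{84559}{450}+\frac{522671}{49152}\pi^2+\frac{1072}{15}L+\frac{2096}{15}\ln2\right)y^{17/2}+O_{\ln}(y^{19/2})\,.
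\end{align}

On shell, the quadratic Einstein action cancels half of the coupling $\langle F,F\rangle$. Thus $F^{(1)}$ is the 1SF term of the time-symmetric Fokker action per unit time, taken with the opposite sign. It is the 1SF term of the free energy $E-\Omega J$ of the conservative dynamics \cite{LBW,GLT,Fujita}. The corresponding energy at fixed $y$ is
\beq
E^{(1)}=\left(1-\frac23y\frac{d}{dy}\right)F^{(1)}\,.
\eeq
The quadratic part of $F^{(1)}$ is $q^2\hat s^2(\Phi_2+C_Q\Phi_Q)$, and the cubic part is $q^2\hat s^3(\Phi_3+C_Q\Phi_{sQ}+C_O\Phi_O)$. For a black hole the cubic part of the energy is
\begin{align}
\label{EBH}
\frac{E^{(1)\hat s^3}}{q^2\hat s^3}={}&-2y^{9/2}+8y^{11/2}+0\cdot y^{13/2}+\left(-90+\frac{1165}{256}\pi^2\right)y^{15/2}\nonumber\\
&+\left(\frac{939512}{675}-\frac{676879}{6144}\pi^2-\frac{784}{9}L-\frac{7504}{45}\ln2\right)y^{17/2}+O_{\ln}(y^{19/2})\,.
\end{align}

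\subsection{Comparison with PN and GSF results}

The sharpest test of the identity \eqref{ward} is provided by the N$^3$LO spin-squared energy. Expanded for small $q$ at fixed $y$, Eq.~(15) of Ref.~\cite{KLY} gives for its $C_Q$-independent part
\beq
s^2y^6(1+q)\left[-\frac{243}{16q}+\frac{747}{16}-\frac{189}{2048}\pi^2+O(q)\right].
\eeq
The 1SF coefficient is $\frac{63}{2}-\frac{189}{2048}\pi^2$. This is exactly $-3$ times the $y^6$ coefficient of Eq.~\eqref{Phi2PN}, as required. The test involves $\sigma_w$ through $y^3$, which is the full order needed in Eq.~\eqref{final}.

Equation \eqref{PhiQ} gives
\beq
\Phi_Q=\frac12y^3-\frac12y^4-\frac54y^5+\left(\frac{62}{3}-\frac{1249}{2048}\pi^2\right)y^6+\left(-\frac{2573}{300}+\frac{2897}{4096}\pi^2+\frac{128}{5}(L+2\ln2)\right)y^7+\dots,
\eeq
in agreement with the direct radiation-gauge computation of Ref.~\cite{BGS}.

At cubic order, the leading term $(2C_Q-C_O)y^{9/2}$ of the free energy agrees with Ref.~\cite{Marsat}. Converting the black-hole scattering angle of Ref.~\cite{Bautista} to circular orbits, we find the first three coefficients of Eq.~\eqref{EBH}; the third of these is the matching mentioned in the footnote above.

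Finally, the tail interaction requires the first logarithm in each spin sector of $F^{(1)}$ to be $2L$ times the energy flux \cite{BDLW}. Our logarithms correspond to the flux
\beq
\frac{32}{5}q^2\hat s^3y^{17/2}\left(-\frac18+\frac{67}{12}C_Q-4C_O\right),
\eeq
which is the small-$q$ limit of the LO cubic-in-spin flux \cite{Marsat}.

\section{Concluding remarks}

We have extended the 1SF redshift of a spinning body on a circular Schwarzschild orbit to cubic order in the spin, for arbitrary spin-induced quadrupole and octupole moments. The result is exact in the orbital frequency, and it requires no new solution of the perturbation equations. The same construction gives the binding energy, including the spin-squared term $\Phi_2$, which cannot be read off from the redshift at that order.

The exact formulas rest on the standard mode-sum prescription \eqref{modesum}, which we have adopted rather than rederived. The explicit series also rest on the published input. We have expanded the cubic terms through N$^4$LO, and $\Phi_2$ through N$^3$LO, where it is already known. Higher orders follow by substituting the longer series of Refs.~\cite{KOW,Nolan,BG}. The nonlogarithmic N$^3$LO and N$^4$LO cubic coefficients have not yet been compared with an independent calculation.

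Apart from the background values, the derivation of Eqs.~\eqref{zs1}--\eqref{zs3} and \eqref{ward} uses only axial symmetry, the two reflections and reciprocity. It should therefore carry over to circular equatorial orbits around a Kerr black hole.

\appendix

\section{Reciprocity and the low multipoles}

The linearized Einstein operator ${\cal G}$ is self-adjoint \cite{Wald}:
\beq
h'\cdot{\cal G}h-h\cdot{\cal G}h'=\nabla_\alpha\omega^\alpha(h',h)\,.
\eeq
Let ${\cal W}(h',h)$ be the flux of $\omega^\alpha$ through a sphere of constant $r$, per unit time. It is antisymmetric and invariant under ${\cal R}$. For helically symmetric vacuum fields it is independent of $r$. It is also unchanged by a helically symmetric gauge transformation, which adds only the time derivative of a constant surface integral.

Take $h'$ to be a helically symmetric vacuum solution and integrate over a shell containing the orbit. This gives
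\beq
\label{green}
8\pi T_B[h']={\cal W}(h',h_B)\big|_{r>r_0}-{\cal W}(h',h_B)\big|_{r<r_0}\,.
\eeq

\subsection{The modes $\ell\geq2$}

For each $(\ell,m)$ the equatorial symmetry selects one parity. Let $h^{\rm in}$ and $h^{\rm up}$ be the vacuum modes proportional to $e^{im\varphi}$ that satisfy the retarded conditions at the horizon and at infinity. (For $m=0$ these are regularity and decay.) Up to a helically symmetric gauge transformation, this mode of $h_B$ equals $C_B^+h^{\rm up}$ outside the orbit and $C_B^-h^{\rm in}$ inside.

Let a tilde denote the image under ${\cal R}$. Antisymmetry and ${\cal R}$-invariance give
\beq
{\cal W}(\tilde h^{\rm in},h^{\rm in})={\cal W}(\tilde h^{\rm up},h^{\rm up})=0\,,\qquad
{\cal W}(\tilde h^{\rm in},h^{\rm up})=-{\cal W}(\tilde h^{\rm up},h^{\rm in})\equiv{\cal W}_{\ell m}\,,
\eeq
where ${\cal W}_{\ell m}$ is a nonzero multiple of the Wronskian of the radial functions. Our sources satisfy $T_B[\tilde h]=T_B[h]$. Choosing $h'=\tilde h^{\rm in}$ and $h'=\tilde h^{\rm up}$ in Eq.~\eqref{green} yields
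\beq
C_B^+=\frac{8\pi T_B[h^{\rm in}]}{{\cal W}_{\ell m}}\,,\qquad C_B^-=\frac{8\pi T_B[h^{\rm up}]}{{\cal W}_{\ell m}}\,.
\eeq
These amplitudes depend only on the values of $T_B$ on vacuum perturbations, so terms in the action proportional to the Ricci tensor play no role. Averaging the two sides and using Eq.~\eqref{TA}, we obtain
\beq
\label{sym}
\delta A[h_B^{\ell m}]=-\frac{2\pi}{{\cal W}_{\ell m}}\left(T_A[h^{\rm up}]\,T_B[h^{\rm in}]+T_A[h^{\rm in}]\,T_B[h^{\rm up}]\right).
\eeq
This expression is symmetric in $A$ and $B$.

\subsection{The modes $\ell=0,1$}

For $\ell=0$, the boundary conditions select $h^{\rm up}=\partial\bar g/\partial M$ and $h^{\rm in}={\cal L}_{t\partial_t}\bar g$. For the odd $\ell=1$, $m=0$ mode they select the linearized Kerr perturbation and $h^{\rm in}={\cal L}_{t\partial_\phi}\bar g$. These are the exterior and interior solutions used in Refs.~\cite{BDGK,BGS}.

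In both cases $h^{\rm in}$ is helically symmetric although its gauge vector is not. The constant ${\cal W}_{\ell0}$ is then proportional to the mass or angular momentum carried by $h^{\rm up}$, and it does not vanish. The argument leading to Eq.~\eqref{sym} applies unchanged.

The even $\ell=1$, $m=\pm1$ modes are pure gauge on each side of the orbit, with a helically symmetric gauge vector. They contribute to neither side of Eq.~\eqref{recip}. The other $\ell=1$ modes are excluded by the equatorial symmetry.

\section{Derivatives of the Killing field}

Let $e_a$ ($a=1,3$) be a frame orthogonal to $k$ in the equatorial plane, and let $\epsilon_{13}=1$. Then
\beq
\label{conn}
\nabla_ak=(D_aN)e_0+b\,\epsilon_{ac}e_c\,,\qquad \nabla_ae_0=w\,\epsilon_{ac}e_c\,,\qquad \nabla_ae_c=D_ae_c+w\,\epsilon_{ac}e_0\,.
\eeq
Projecting the Killing identity $\nabla_\alpha\nabla_\beta k_\gamma=R_{\gamma\beta\alpha\delta}k^\delta$ on this frame gives
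\beq
\label{kill}
D_aD_cN=N(\cE_{ac}-w^2\delta_{ac})\,,\qquad D_ab+wD_aN=N\beta_a\,,
\eeq
where $\beta_a\equiv R_{0a13}=-\cB_{a2}$, so that $\beta_1=\cB$.

In vacuum $R_{3202}=-R_{3101}=\cB$ and $R_{1313}=-\cE_{22}$. A semicolon will denote the covariant derivative of the Riemann tensor, taken before contraction with the frame. Equation \eqref{conn} then gives
\begin{align}
\label{der}
\cE_{11}'&=\cE_{11;1}-2w\cB\,,& \cE_{22}'&=\cE_{22;1}+2w\cB\,,\nonumber\\
\cB'&=-\cB_{12;1}+w(\cE_{22}-\cE_{11})\,,& D_3\beta_3&=-\cB_{32;3}+w(\cE_{22}-\cE_{33})\,.
\end{align}
On the geodesic the Bianchi identities imply (see Sec.~II of Ref.~\cite{Nolan})
\beq
\label{bianchi}
\cE_{22;1}=\cE_{(122)}-\tfrac23w\cB\,,\qquad \cB_{12;1}=\cB_{(211)}-\tfrac13w(\cE_{11}-\cE_{33})\,,\qquad \cB_{12;1}+\cB_{22;2}+\cB_{32;3}=0\,.
\eeq

At the geodesic $D_aN=0$, and hence $w'=\cB$. Differentiating Eq.~\eqref{kill} along $e_1$, and using Eqs.~\eqref{der} and \eqref{bianchi}, gives Eq.~\eqref{radial}. The last line of Eq.~\eqref{der} also gives $\cB'+D_3\beta_3=\cB_{(222)}+3w\cE_{22}$. One further derivative of Eq.~\eqref{kill} then yields
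\beq
\label{az}
D_1D_3D_3N=N(\cE_{33}'-2w\cB)\,,\qquad D_3D_3b=N\left(\cB_{(222)}+3w\cE_{22}-\cB'-wK_3\right).
\eeq
Third covariant derivatives of $N$ are totally symmetric at the geodesic, because their commutators are proportional to $D_aN$.

\section{Rotations out of the equatorial plane}

The operator ${\cal L}_\perp^2={\cal L}_x^2+{\cal L}_y^2$, built from the rotation generators, multiplies each mode by $m^2-\ell(\ell+1)$. It may therefore replace $\partial_\phi^2$ in Eq.~\eqref{recipphi}. In this Appendix we work to linear order in the spin.

Tilt the background solution rigidly by a small angle $\iota$. In the corotating frame this excites a normal mode of frequency $\nu=\Omega$ and action $J\iota^2/2$, where
\beq
J=\frac{\mu}{z\sqrt y}\left[1+\hat s\sqrt y\,(1-4y)\right]
\eeq
is the total angular momentum \cite{BDGK}. The average of the perturbing Hamiltonian over the phase of the mode is its average over the direction of the tilt, namely $\delta F[h+\frac14\iota^2{\cal L}_\perp^2h]$. Its derivative with respect to the action is the first-order frequency shift. Hence
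\beq
\label{tilt}
\delta F[{\cal L}_\perp^2h]=2J\,\delta\nu[h]\,.
\eeq

To find $\nu$ in the perturbed metric, displace the body by $\eta\,e_2$ and let $S_1,S_3$ be the in-plane components of its spin. The force is $\cB_{ij}S^j$ and the spin is parallel transported. With a dot denoting $d/d\tau$, the linearized equations are
\beq
\ddot\eta=-(\cE_{22}+\hat s\,\xi\cE_{22}'+\hat s\,\cB_{(222)})\,\eta-\cB S_1/\mu\,,\qquad
\dot S_1=wS_3\,,\qquad \dot S_3=-wS_1-s\cB\eta\,.
\eeq
For the mode in question the last two equations give $S_1=sw\cB\eta/(\cE_{22}-w^2)$. Therefore
\beq
\nu^2=N^2(\cE_{22}+\hat sV)\,,\qquad V=\xi\cE_{22}'+\cB_{(222)}+\frac{w\cB^2}{\cE_{22}-w^2}\,.
\eeq
In the background $V=0$, in accordance with $\nu=\Omega$.

We now apply the spin-independent part of Eq.~\eqref{tilt} to $h_{\cF_1}$ and the spin-linear part to $h_{\cF_0}$. By reciprocity the two results are equal, which gives
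\beq
\Delta_s(N^2\cE_{22})=\sqrt y\,(1-4y)\,\Delta(N^2\cE_{22})+z^2\Delta V\,.
\eeq
In the notation of Sec.~IV this reads
\beq
\label{vert}
\lambda_2=d_2+2X_2-2a_2-\frac{2p}{y}+\frac{(1+6y)\hat w+6f\hat\cB}{z^2}\,.
\eeq
The entries of Table \ref{tab}, together with $[p]_4$, satisfy Eq.~\eqref{vert} through $y^3$. This is a further test of the method, since it relates the spinning computation of Ref.~\cite{BG} to the nonspinning one of Ref.~\cite{Nolan}.

At the next order we use $[n]_4$, $[p]_4$ and $[\lambda_2]_4$ from Eq.~\eqref{four}, and the published coefficients \cite{BD1,BD2,KOW,Nolan}
\begin{align}
[p]_5&=-\tfrac{53321}{240}+\tfrac{20471}{1024}\pi^2-16L-\tfrac{496}{15}\ln2\,,\nonumber\\
[a_1]_4&=-\tfrac{71779}{4800}-\tfrac{719}{256}\pi^2+\tfrac{768}{5}(L+2\ln2)\,,\nonumber\\
[a_2]_4&=-\tfrac{362051}{3200}+\tfrac{1737}{1024}\pi^2-\tfrac{256}{5}(L+2\ln2)\,,\nonumber\\
[\hat\cB]_4&=-\tfrac{856399}{8640}+\tfrac{97175}{9216}\pi^2-\tfrac{1808}{45}L-80\ln2\,,\nonumber\\
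[c_2]_4&=\tfrac{1340269}{7200}-\tfrac{20551}{6144}\pi^2+\tfrac{1024}{5}(L+2\ln2)\,.
\end{align}
Equations \eqref{hats} and \eqref{XY} give
\beq
[X_2]_4=-\tfrac{518387}{1440}+\tfrac{176653}{6144}\pi^2-\tfrac{2576}{15}L-\tfrac{1712}{5}\ln2\,,
\eeq
and Eq.~\eqref{vert} then yields the value of $[d_2]_4$ quoted in Eq.~\eqref{four}.

\end{document}
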